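\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\J}{\mathcal J}
\newcommand{\cA}[1]{\ensuremath{(\mathrm A_{#1})}}
\newcommand{\cB}[1]{\ensuremath{(\mathrm B_{#1})}}

\begin{document}
\title[Inherently nonfinitely based finite ai-semirings]
{A Structural Description of Inherently Nonfinitely Based Finite
Additively Idempotent Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the inherently nonfinitely based finite additively
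idempotent semirings by two conditions on their local subsemirings
$eSe$. One concerns the natural order, and the other concerns the
hypercentres of the maximal subgroups. The description yields an
algorithm that decides in polynomial time whether a finite ai-semiring
is inherently nonfinitely based. This is the semiring counterpart of
Sapir's structural classification of inherently nonfinitely based
finite semigroups.

When all subgroups are nilpotent, a finite ai-semiring is inherently
nonfinitely based exactly when its variety contains the six-element
Brandt semiring $B_2^1$. This fails in general. We exhibit two finite
ai-semirings, neither inherently nonfinitely based, whose direct product
is inherently nonfinitely based and generates a variety omitting $B_2^1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is a
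semilattice $(S,+)$ with an associative multiplication that distributes
over $+$ from both sides. We order it by writing $a\leq b$ when $a+b=b$.
Both operations are monotone for this order. Semirings of languages,
of binary relations and of semilattice endomorphisms are standard
examples.

Much of the work on these algebras asks which of them have a finite
basis of identities. The earliest finite example without one is due to
Dolinka~\cite{dol07}. Many later examples are \emph{flat}: they have a
multiplicative zero $0$, and any two distinct elements add up to $0$.
Jackson~\cite{jac} determined when the flat semiring
$\flat(G)=G\cup\{0\}$ of a finite group $G$ is finitely based, and
Jackson, Ren and Zhao~\cite{jrz} found a nonfinitely based flat semiring
$S_7$ with three elements.

The factors of the words in a set $W$ also form, together with $0$, a
flat semiring $S(W)$. Gao and Zhou~\cite{gz} used interval semirings of
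posets to show that the semirings of linear words generate a variety
that is both locally finite and finitely based. Inside it they found
nonfinitely based finite semirings, and two finite semirings whose
varieties have finitely many subvarieties while the variety of their
direct product has continuum many. They went on to settle the finite
basis problem for all $S(W)$ in~\cite{gz2}.

The nonfinitely based examples of~\cite{gz} thus lie in a finitely based
locally finite variety. A finite algebra that lies in no such variety is
called \emph{inherently nonfinitely based}. This is a much stronger
property, since it passes to every finite algebra whose variety contains
the given one. For arbitrary finite algebras it is undecidable, by the
work of McKenzie~\cite{mck}. For finite semigroups it was completely
analysed by Sapir in two papers. The first~\cite{sap1} characterizes it
by means of the infinite sequence of Zimin words. The
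second~\cite{sap2} gives a structural description, in terms of local
monoids and hypercentres of subgroups, and with it an algorithm.

For ai-semirings, Dolinka~\cite{dol09} gave a sufficient condition in
terms of Zimin words, which was applied to endomorphism semirings
in~\cite{dgv}. A necessary condition is that the multiplicative reduct
be inherently nonfinitely based~\cite{jrz}. Ren, Yue and
Zhou~\cite{ryz} recently proved, using flat semirings, that it suffices
for all Zimin words to be minimal with respect to the order. It follows
that the Brandt semiring $B_2^1$ is inherently nonfinitely
based~\cite{ryz2,sy}. To our knowledge, these papers leave open the
problem of finding a structural description, and the question whether
any algorithm recognizes these semirings.

We solve both problems. A finite ai-semiring $S$ fails to be inherently
nonfinitely based if and only if, for some $q\geq1$, all its local
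subsemirings $eSe$ satisfy the conditions \cA q and \cB q defined at the
end of Section~\ref{sec:prelim} (Theorem~\ref{thm:main}). This can be
tested in polynomial time (Theorem~\ref{thm:algorithm}). If the
subgroups of $S$ are nilpotent, the criterion says simply that
$B_2^1\notin\Var(S)$ (Theorem~\ref{thm:brandt}). The answer differs from
the semigroup one in an essential way. The finite semigroups that are
not inherently nonfinitely based are closed under finite direct products
(see~\cite{vol}), but the corresponding ai-semirings are not
(Theorem~\ref{thm:product}).

The proof begins with the converse of the theorem of Ren, Yue and Zhou.
That converse leaves infinitely many Zimin words to examine, so it gives
no algorithm. The main task is to construct, from \cA q and \cB q, a
single word that lies below a Zimin word under every evaluation. For
this we combine a calculus of paths, based on a rotation inequality
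(Lemma~\ref{lem:rotation}), with a random choice of exponents. The use
of uniformly recurrent words in Section~\ref{sec:local} and of
hypercentres in Section~\ref{sec:necessary} follows Sapir. The pumping
argument in Section~\ref{sec:local} is also related to the iteration
conditions of de Luca and Varricchio~\cite{dlv}.

Section~\ref{sec:prelim} fixes the notation and states the two
conditions. In Section~\ref{sec:local} we derive local finiteness from a
Zimin inequality, and in Section~\ref{sec:necessary} we derive the two
conditions from such an inequality. Section~\ref{sec:paths} develops the
calculus of paths, which is used in Section~\ref{sec:construction} to
construct a Zimin inequality. Section~\ref{sec:main} contains the
classification and the algorithm. Section~\ref{sec:brandt} treats
$B_2^1$ and direct products.

\section{Preliminaries}\label{sec:prelim}

Our references for universal algebra and semigroups are \cite{bs}
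and~\cite{how}.

\subsection*{Varieties and local subsemirings}

The signature is $\{+,\cdot\}$, and $\Var(S)$ is the variety generated
by $S$. An inequality $\bu\leq\bv$ stands for the identity
$\bu+\bv\approx\bv$. By a theorem of Birkhoff
\cite[Theorem V.4.2]{bs}, the identities of a finite algebra in at most
$N$ variables define a finitely based variety.

An ai-semiring is \emph{unital} if it has a multiplicative identity $1$.
In that case the empty word is given the value $1$. For a multiplicative
idempotent $e$ of a finite ai-semiring $S$, the \emph{local subsemiring}
$eSe$ is unital. We put
\[
 M_S=\prod_{e^2=e}eSe .
\]
This is a finite unital member of $\Var(S)$.

\subsection*{Finite semigroups}

Idempotents, subgroups, ideals and Green's relations always refer to
multiplication. We say that $a$ \emph{divides} $b$ if $b\in S^1aS^1$.
The maximal subgroup at an idempotent $g$ is $G_g$. The upper central
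series of a finite group $G$ is $Z_0(G)\leq Z_1(G)\leq\cdots$, and its
union $Z_\infty(G)$ is the \emph{hypercentre}. The group
$G/Z_\infty(G)$ has trivial centre.

For a finite semigroup $S$, we let $\omega$ be a positive integer such
that $a^\omega$ is idempotent for all $a\in S$. For instance, $|S|!$
will do. We use the following standard facts.
\begin{itemize}
\item If $ab\mathrel{\J}a$ then $a\in abS^1$, and if
$ab\mathrel{\J}b$ then $b\in S^1ab$.
\item Every product of $|S|$ elements has the form $aeb$ with $e$
idempotent.
\item If $e$ is an idempotent of the minimal ideal, then $eSe$ is a group.
\end{itemize}
In a finite ai-semiring, comparable elements of a subgroup are equal.
Indeed, $a\leq g$ in $G_g$ gives $g=a^\omega\leq a$.

\subsection*{Zimin inequalities}

The \emph{Zimin words} are $\bz_1=x$ and
$\bz_{n+1}=\bz_nx_{n+1}\bz_n$. A \emph{variant} of $\bz_n$ is obtained by
replacing the $i$th occurrence of $x$ with $x^{k_i}$, where
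$k_i\geq0$, for each $i$. The $k_i$ are its \emph{exponents}. A
\emph{Zimin inequality} is an inequality $\bu\leq\bz_n$ in which $\bu$
is a variant of $\bz_n$ other than $\bz_n$ itself. Its \emph{modulus} is
the greatest common divisor of the numbers $k_i-1$.

\begin{lemma}[{\cite[Theorem 1.1]{ryz}}]\label{lem:ryz}
Let $S$ be a finite ai-semiring. Suppose that, for every $n$, the only
nonempty word $\bu$ with $S\vDash\bu\leq\bz_n$ is $\bz_n$. Then $S$ is
inherently nonfinitely based.
\end{lemma}

\begin{lemma}\label{lem:variant}
If a finite ai-semiring $S$ is not inherently nonfinitely based, then
$M_S$ satisfies a Zimin inequality.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ryz}, $M_S$ satisfies some $\bu\leq\bz_n$ with
$\bu\neq\bz_n$. Allow $\bu$ to be empty, let $\bz_0$ be the empty word,
and choose $n$ least. If $n=0$, identifying all variables gives
$x^k\leq1$ with $k\geq1$, and so $x^{k+1}\leq x$. If $n\geq1$, put
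$x=1$. By the choice of $n$, deleting $x$ from $\bu$ and from $\bz_n$
gives the same word. Hence $\bu$ is a variant of $\bz_n$.
\end{proof}

\begin{lemma}\label{lem:amplify}
If a finite unital ai-semiring satisfies a Zimin inequality, then it
satisfies one whose modulus divides $\omega$ and in which either all
exponents are at most $1$ or some exponent is at least $\omega$.
\end{lemma}

\begin{proof}
Let $\bu\leq\bz_n$ be the given inequality. If all its exponents are at
most $1$, its modulus is $1$. Assume that some exponent is at least $2$.
Given a valid Zimin inequality $\alpha x^k\beta\leq\bz_p$, we have
\begin{align*}
 \bz_n(\bz_p,y_2,\dots,y_n)
 &\geq\alpha\,\bz_n(x^k,\beta y_2\alpha,\dots,\beta y_n\alpha)\,\beta\\
 &\geq\alpha\,\bu(x^k,\beta y_2\alpha,\dots,\beta y_n\alpha)\,\beta .
\end{align*}
After renaming the new variables $y_i$, this is a Zimin inequality with
an exponent at least $2k$. Repeating the step, we obtain a Zimin
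inequality $\bv\leq\bz_p$ with an exponent at least $\omega$. Adding
$\omega$ to that exponent gives a variant $\bv'$ with the same values
as $\bv$. Now $\bv x_{p+1}\bv'\leq\bz_{p+1}$ is as required.
\end{proof}

\subsection*{The two conditions}

Let $M$ be a finite unital ai-semiring. Put
\[
 P_1=\{0,1,2\},\qquad P_q=\{1,q+1\}\quad(q\geq2).
\]
A pair $(x,y)$ of elements of $M$ is \emph{regular} if $yxy=y$. For such
a pair, let
\[
 c_k=c_k(x,y)=xyx^ky ,
\]
and let $U_q(x,y)$ be the multiplicative semigroup generated by the
$c_k$ with $k\in P_q$. It is a monoid with identity $c_1=xy$. We
consider the following conditions on $M$.
\begin{itemize}
\item[\cA q] For every regular pair $(x,y)$, each idempotent $e$ of the
minimal ideal of $U_q(x,y)$ satisfies $e\leq xy$.
\item[\cB q] If $\lambda,x,\mu\in M$, the element $g=\lambda x\mu$ is
idempotent and $\lambda x^{q+1}\mu\in G_g$, then
$\lambda x^{q+1}\mu\in Z_\infty(G_g)$.
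\end{itemize}
For $q\geq2$, condition \cA q says that $(xyx^{q+1}y)^\omega\leq xy$
whenever $yxy=y$. Condition \cB1 says that all subgroups of $M$ are
nilpotent, as one sees by taking $\lambda=g$, $x\in G_g$ and
$\mu=x^{-1}$. For a fixed $q$, both conditions are preserved by finite
direct products.

\section{Zimin inequalities and local finiteness}\label{sec:local}

Let $M$ be a finite unital ai-semiring of order $m$ that satisfies a
Zimin inequality $\bu\leq\bz_n$ with exponents $k_1,k_2,\dots$, chosen
as in Lemma~\ref{lem:amplify}. Put $\bt=t_0t_1\cdots t_{m+1}$. For
$0\leq i<j\leq m$, write $\bt=\lambda_{ij}\ell_{ij}\mu_{ij}$, where
\[
 \lambda_{ij}=t_0\cdots t_i,\qquad \ell_{ij}=t_{i+1}\cdots t_j,\qquad
 \mu_{ij}=t_{j+1}\cdots t_{m+1}.
\]
Let $\bu_{ij}$ be obtained from $\bz_n$ by replacing the $p$th occurrence
of $x$ with $\lambda_{ij}\ell_{ij}^{k_p}\mu_{ij}$, for every $p$.

\begin{lemma}\label{lem:sums}
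There are integers $r\geq0$, $k\geq2$ and words $\bh_{ij}$ such that $M$
satisfies
\begin{align}
 \bz_n(\bt,x_2,\dots,x_n)&\approx\sum_{i<j}\bu_{ij},\label{eq:sum1}\\
 \bt^{\omega+1}&\approx
 \sum_{i<j}\bt^{r\omega}\lambda_{ij}\ell_{ij}^k\mu_{ij}\,
 \bh_{ij}\,\ell_{ij}\mu_{ij}.\label{eq:sum2}
\end{align}
\end{lemma}

\begin{proof}
Under any evaluation, two of the $m+1$ products $t_0\cdots t_i$ with
$i\leq m$ coincide, so $\lambda_{ij}\ell_{ij}=\lambda_{ij}$ for some
$i<j$. Dropping the subscripts, it suffices to show that each summand is
below the left side, with equality when $\lambda\ell=\lambda$. For
\eqref{eq:sum1} this follows from
\[
 \bu_{ij}=\lambda\,\bu(\ell,\mu x_2\lambda,\dots,\mu x_n\lambda)\,\mu .
\]

For \eqref{eq:sum2}, put $x_2=\cdots=x_n=y$ in $\bu\leq\bz_n$ and
multiply by $y$ on the right. If the first exponent different from $1$
is at least $2$, the result has the form
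\begin{equation}\label{eq:twovar}
 (xy)^rx^ky\,\bh(x,y)\leq(xy)^p,\qquad k\geq2,\ p\geq1 .
\end{equation}
If that exponent is $0$, we reach this form by multiplying by $y$ on the
left and by $x$ on the right, and then interchanging $x$ and $y$.

In \eqref{eq:twovar}, substitute $\ell$ for $x$ and
$\mu\lambda(\ell\mu\lambda)^{\omega-1}$ for $y$. Multiply by $\lambda$
on the left and by $\ell\mu$ on the right. The right side becomes
$\bt^{p\omega+1}=\bt^{\omega+1}$, and the left side has the shape
required in \eqref{eq:sum2}. If $\lambda\ell=\lambda$, every occurrence
of $\ell$ is absorbed. The left side then equals
$(\lambda\mu)^{p'\omega+1}=\bt^{\omega+1}$, where $p'\geq1$ counts the
occurrences of $y$ on the left of \eqref{eq:twovar}.
\end{proof}

Suppose that an infinite ai-semiring $A$ has a finite generating set.
Call a word in the generators \emph{irreducible} if its value is not a
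sum of values of shorter words. Every element is a sum of values of
irreducible words, so there are infinitely many such words. Their
factors are irreducible. Hence there is an infinite word $U$ whose
factors are all irreducible and which is \emph{uniformly recurrent},
meaning that each factor occurs in every sufficiently long factor
(see~\cite{dlv,sapbook}). We call $U$ a \emph{witness} for $A$. Distinct
prefixes of a witness have distinct values.

Let $v$ be a factor of $U$ and let $p\geq1$. Every sufficiently long
factor of $U$ ending in $v$ ends in a word $\bz_p(v,y_2,\dots,y_p)$ with
all $y_i$ nonempty. This follows by induction on $p$, since only finitely
many such suffixes are needed and each recurs with bounded gaps.

\begin{proposition}\label{prop:lfmonoid}
There is an integer $N$ such that every ai-semiring satisfying the
identities of $M$ in at most $N$ variables is locally finite.
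\end{proposition}

\begin{proof}
The subgroups of $M$ generate a locally finite variety $\mathcal G$ of
groups, which has a finite basis by the theorem of Oates and
Powell~\cite{op}. Let $N$ bound the number of variables in this basis and
in \eqref{eq:sum1} and \eqref{eq:sum2}, and let $A$ satisfy the
identities of $M$ in at most $N$ variables.

An $N$-generated subgroup of $A$ satisfies all semigroup identities of
$M$. It is therefore a homomorphic image of a subsemigroup, and hence of
a subgroup, of a finite power of $M$. Thus every subgroup of $A$ lies in
$\mathcal G$ and is locally finite.

Suppose that $A$ is finitely generated and infinite, with witness $U$.
Choose $L$ so that each factor of $U$ of length $L$, with last letter
$a$, ends in a word $\bz_{m+1}(a,y_2,\dots,y_{m+1})$. Let $K$ consist of
the words of length at least $L$ whose factors of length $L$ all occur
in $U$.

We claim that an idempotent $f\in A$ divisible by one word of $K$ is
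divisible by all of them. By recurrence, any two words of $K$ are a
prefix and a suffix of a third. So it suffices to show that if $w$ and
$wa$ lie in $K$, where $a$ is a letter, and $f=\alpha w\beta$ with
$\alpha,\beta\in A^1$, then $wa$ divides $f$.

The word $wa$ has suffixes $s_ia=\bz_{i+1}(a,y_2,\dots,y_{i+1})$ for
$0\leq i\leq m$, and $s_ia$ is a prefix of $s_j$ when $i<j$. Write
$\alpha w=t_0\cdots t_m$, where $t_{i+1}\cdots t_m$ is the word
$s_{m-i}$, and put $t_{m+1}=\beta$. Since $M$ is unital,
\eqref{eq:sum2} applies even if $t_0$ or $t_{m+1}$ is absent. The word
$\ell_{ij}s_{m-j}=s_{m-i}$ begins with $s_{m-j}a$. Therefore
$\ell_{ij}^ks_{m-j}$ begins with $\ell_{ij}s_{m-j}a$. Every summand in
\eqref{eq:sum2} thus has the left factor $f^{r\omega}\alpha wa$. By
distributivity, so does their sum $f$. This proves the claim.

Now fix a factor $v$ of $U$ of length $L$. Choose a factor
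$t=t_0\cdots t_m$ of $U$ in which every $t_i$ ends in $v$, and then a
factor $z=\bz_n(t,y_2,\dots,y_n)$. By \eqref{eq:sum1}, with $t_{m+1}$
absent, $z$ is the sum of the corresponding words $u_{ij}$. If all
exponents of $\bu$ are at most $1$, these words are shorter than $z$,
which is impossible. So some exponent is at least $\omega$.

Write $U=w_0zw_1zw_2\cdots$ with the $w_p$ of bounded length. The value
of $zw_1\cdots zw_p$ is a sum of products
\begin{equation}\label{eq:products}
 (u_{i_1j_1}w_1)\cdots(u_{i_pj_p}w_p).
\end{equation}
Both $\lambda_{ij}$ and $\ell_{ij}$ end in $v$, so repeating or deleting
$\ell_{ij}$ creates no new factor of length $L$. Hence each product of
consecutive brackets in \eqref{eq:products} belongs to $K$. It also has
a factor $\ell_{ij}^\omega\in K$, whose value is idempotent. By the
claim, all these products, for all $p$, lie in one $\J$-class of $A$,
and this class contains an idempotent.

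Since $A$ is periodic, the principal factor of this class is a Rees
matrix semigroup over a subgroup of $A$. It is therefore locally finite.
There are only finitely many different brackets, so the products
\eqref{eq:products} take finitely many values, and so do their sums. Two
prefixes of $U$ must then have the same value, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lf}
Let $S$ be a finite ai-semiring. If $M_S$ satisfies a Zimin inequality,
then $S$ is not inherently nonfinitely based.
\end{proposition}

\begin{proof}
Let $\bv$ be a product of $|S|$ new variables. For every identity
$\mathbf p\approx\mathbf p'$ of $M_S$, the semiring $S$ satisfies
\begin{equation}\label{eq:lift}
 \bv\,\mathbf p(x_1\bv,x_2\bv,\dots)\approx
 \bv\,\mathbf p'(x_1\bv,x_2\bv,\dots).
\end{equation}
Indeed, the value of $\bv$ has the form $aeb$ with $e$ idempotent, and
the left side is then $a\,\mathbf p(ebx_1ae,ebx_2ae,\dots)\,b$.

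Take $N$ from Proposition~\ref{prop:lfmonoid} for $M=M_S$. The
identities of $S$ in at most $N+|S|$ variables define a finitely based
variety containing $S$. Suppose that it has an infinite finitely
generated member $A$. Write a witness for $A$ as
$v(w_1v)(w_2v)\cdots$, where $v$ has length $|S|$ and the $w_i$ are
nonempty and of bounded length.

The relation $va=vb$ is a congruence on the subsemiring $Av$. By
\eqref{eq:lift}, the quotient satisfies the identities of $M_S$ in at
most $N$ variables, so it is locally finite. The prefixes
$v(w_1v)\cdots(w_pv)$ therefore take finitely many values, a
contradiction.
\end{proof}

\section{Necessity of the two conditions}\label{sec:necessary}

In this section $M$ is a finite unital ai-semiring.

\begin{lemma}\label{lem:A1}
Suppose that $M$ satisfies $\bw\leq1+xy+\cdots+(xy)^p$, where $\bw$ is a
nonempty word in $x,y$ that is not a power of $xy$. Then $M$
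satisfies \cA1.
\end{lemma}

\begin{proof}
Let $(x,y)$ be a regular pair, and put $a=xyx$, $b=y$ and $U=U_1(x,y)$.
Then $aba=a$, $bab=b$, and
\[
 c_0=abb,\qquad c_1=ab,\qquad c_2=aab .
\]
For $i,j\geq1$ we have $a^ib^j=c_2^{i-1}c_1c_0^{j-1}$. So every word in
$a,b$ that begins with $a$ and ends with $b$ has its value in $U$.

The word $\bv=xy\bw xy$ has two equal adjacent letters. Both
$\bv(a,b)$ and $a\bv(b,a)b$ are at most $ab$. In one of these words the
first pair of equal adjacent letters is $aa$, and in the other it is
$bb$. Using $aba=a$ and $bab=b$, we can therefore write their values as
$c_2u$ and $c_0u'$ with $u,u'\in U$.

Thus each generator of $U$ has a right multiple in $U$ that is at most
$c_1$. The same holds for all elements of $U$, since $uu'\leq c_1$ and
$vv'\leq c_1$ imply $uvv'u'\leq c_1$. Considering the last pair of equal
adjacent letters gives the corresponding statement for left multiples.

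Let $e$ be an idempotent of the minimal ideal of $U$, and choose
$u,v\in U$ with $eu\leq c_1$ and $ve\leq c_1$. As $eUe$ is a group,
$e=(euve)^\omega\leq c_1$.
\end{proof}

The next observation goes back to Sapir~\cite{sap2}.

\begin{lemma}\label{lem:group}
Let $G$ be a finite group. Replace the occurrences of $x$ in $\bz_n$ by
fixed elements $a_1,a_2,\dots$ of $G$. If the resulting product equals
$\bz_n(1,h_2,\dots,h_n)$ whenever $x_2,\dots,x_n$ are given values
$h_2,\dots,h_n\in G$, then every $a_i$ lies in $Z_\infty(G)$.
\end{lemma}

\begin{proof}
We may assume that $G$ has trivial centre and prove that every $a_i$
is $1$. This is clear for $n=1$. For $n>1$, fix $h_2,\dots,h_{n-1}$. The
hypothesis has the form $uhv=rhr$ for all $h\in G$, where $u,v$ are the
values of the two halves and $r=\bz_{n-1}(1,h_2,\dots,h_{n-1})$. Taking
$h=1$ gives $r^{-1}u=rv^{-1}$, and this element then commutes with every
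$h$. Hence $u=v=r$, and induction applies to both halves.
\end{proof}

\begin{proposition}\label{prop:necessary}
Suppose that $M$ satisfies a Zimin inequality of modulus $d$, and let
$q$ divide $d$.
\begin{enumerate}[\rm(i)]
\item $M$ satisfies \cA q.
\item If $g=\lambda x\mu$ is idempotent and $s=\lambda x^{q+1}\mu$ lies
in $G_g$, then $s^{d/q}\in Z_\infty(G_g)$.
\end{enumerate}
In particular, $M$ satisfies \cA d and \cB d.
\end{proposition}

\begin{proof}
Let the inequality be $\bu\leq\bz_n$, and write its exponents as
$1+qn_i$. The greatest common divisor of the $n_i$ is $d/q$.

\textbf{Case 1.} $q=1$. Put $x_2=\cdots=x_n=y$ and multiply by $y$ on the
right. Then Lemma~\ref{lem:A1} gives (i). For (ii), evaluate $x$ as $s$
and $x_j$ as $s^{-1}h_j$, where $h_j\in G_g$, and multiply by $s^{-1}$
on the right. Both sides lie in $G_g$, so they are equal.
Lemma~\ref{lem:group} gives $s^{n_i}\in Z_\infty(G_g)$ for all $i$.

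\textbf{Case 2.} $q\geq2$. Now every $n_i$ is nonnegative. Suppose that
$g=\lambda x\mu$ is idempotent, and put $s=\lambda x^{q+1}\mu$ and
$\xi=x+x\mu\lambda x$. Then $\lambda\xi\mu=g$. For $p\geq1$, one summand
in the expansion of $\xi^{1+qp}$ is $(x^{q+1}\mu\lambda)^{p-1}x^{q+1}$.
Hence
\begin{equation}\label{eq:xi}
 \lambda\xi^{1+qp}\mu\geq s^p .
\end{equation}
Evaluate the variable $x$ as $\xi$ and $x_j$ as $\mu h_j\lambda$, with
$h_j\in G_g$, and multiply the inequality by $\lambda$ on the left and
$\mu$ on the right. By \eqref{eq:xi}, the product obtained from
$\bz_n(x,h_2,\dots,h_n)$ by replacing the $i$th $x$ with $s^{n_i}$ is at
most $\bz_n(g,h_2,\dots,h_n)$. Here $s^0$ means $g$.

If $s\in G_g$, the two products are equal, and Lemma~\ref{lem:group}
gives (ii). For (i), let $(x,y)$ be a regular pair and take
$\lambda=xy$, $\mu=y$ and $h_j=g=xy$. Then $s=c_{q+1}$, and we obtain
$s^p\leq xy$ for $p=\sum n_i>0$. Thus $s^\omega\leq xy$.
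\end{proof}

\section{A calculus of paths}\label{sec:paths}

Throughout this section and the next, $M$ is a finite unital ai-semiring
satisfying \cA q and \cB q. We put $m=\max(|M|,2)$ and $\omega=m!$.
A word over the alphabet $P_q$ is evaluated at a regular pair by
replacing each letter $k$ with $c_k$.

\begin{lemma}\label{lem:pi}
There is a word $\pi$ over $P_q$, containing the letter $q+1$, with the
following property. At every regular pair $(x,y)$, the words $\pi$,
$(k\pi)^\omega$ and $(\pi k)^\omega$, for $k\in P_q$, all have the same
value, and this value is at most $xy$.
\end{lemma}

\begin{proof}
If $e,e'$ are idempotents of the minimal ideal of $U_q(x,y)$, then \cA q
gives $e=(ee'e)^\omega\leq e'$. So this ideal has only one idempotent.
For each regular pair, choose a word whose value lies in the minimal
ideal. Let $\pi$ be the $\omega$th power of the product of these words
and the letter $q+1$.
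\end{proof}

\begin{lemma}\label{lem:closed}
If $f$ is idempotent, $faf\leq f$ and $fbf\leq f$, then $fabf\leq f$.
\end{lemma}

\begin{proof}
Put $x=1+a+b$. Then $fxf=f$, so $(x,f)$ is a regular pair. Write
$\pi=k_1\cdots k_p$. Multiplying the inequality of Lemma~\ref{lem:pi} by
$f$ on the left gives $(fx^{k_1}f)\cdots(fx^{k_p}f)\leq f$. Every factor
is at least $f$, and the factor $fx^{q+1}f$ is at least $fabf$.
\end{proof}

For the rest of the section, fix $x,\rho\in M$ such that
$\varepsilon=x\rho$ is idempotent. Fix also a nonempty set
$\Lambda\subseteq M\varepsilon$ of pairwise $\mathcal R$-equivalent
elements. For $s,t\in\Lambda$, define
\[
 T_{st}=\sum\{a\in\varepsilon M\varepsilon\mid sa=t\},\qquad T_s=T_{ss}.
\]
These sums are nonempty. We have $sT_{st}=t$, $\varepsilon\leq T_s$ and
$T_{st}T_{tu}\leq T_{su}$. Consequently
\[
 T_sT_{st}=T_{st}=T_{st}T_t .
\]
For an element $a$ of $T_sMT_s$, we write $a^*=T_s+a+a^2+\cdots$. The
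intended $s$ will be clear from the context.

Form a directed graph on $\Lambda$. For all $s,t$, it has an edge
$\tau_{st}\colon s\to t$ with value $T_{st}$. For all $s$ and all
$k\in P_q$, it has a loop $\zeta_{s,k}$ at $s$ with value
\[
 T_sx^k\rho T_s=c_k(x,\rho T_s).
\]
Here $(x,\rho T_s)$ is a regular pair with $x\rho T_s=T_s$. Paths in this
graph are nonempty, and the value $[w]$ of a path $w$ is the product of
the values of its edges. Closed paths are also called loops.

Let $\pi_s$ be the loop obtained from $\pi$ by replacing each $k$ with
$\zeta_{s,k}$. Then $[\pi_s]\leq T_s$. A path is \emph{neutral} if it is
a concatenation of edges $\tau_{st}$ and loops $\pi_s$. A neutral path
from $s$ to $t$ has value at most $T_{st}$. Put
\[
 \tau_{st}^\sharp=\tau_{ts},\qquad
 \zeta_{s,k}^\sharp=\pi_s(\zeta_{s,k}\pi_s)^{\omega-1},\qquad
 (vw)^\sharp=w^\sharp v^\sharp .
\]
By Lemma~\ref{lem:pi}, for every edge $\eta$, both $[\eta\eta^\sharp]$
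and $[\eta^\sharp\eta]$ are values of neutral loops at the respective
vertices. It follows that $[ww^\sharp]\leq T_s$ and
$[w^\sharp w]\leq T_t$ for every path $w\colon s\to t$.

The values of neutral loops at $s$ form a finite monoid whose identity
$T_s$ is its greatest element. Such a monoid has a least element, namely
the product of all its elements, and this element is its zero. Denote it
by $O_s$. In the same way, the values of loops at $s$ that are at most
$T_s$ form a monoid with a zero $g_s$.

\begin{lemma}\label{lem:commute}
Every path $w\colon s\to t$ satisfies $g_s[w]=[w]g_t$. Also
$O_sT_{st}=T_{st}O_t$.
\end{lemma}

\begin{proof}
The element $[w]g_t[w^\sharp]$ is a loop value at most $T_s$, so $g_s$
absorbs it. Hence
\[
 g_s[w]=g_s[w]g_t[w^\sharp][w]=g_s[w]g_t .
\]
Symmetrically, $[w]g_t=g_s[w]g_t$. The second assertion is proved in the
same way, with $w=\tau_{st}$.
\end{proof}

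Fix $o\in\Lambda$ and put $g=g_o$. The \emph{degree} of a path
$w\colon s\to t$ is
\[
 \gamma(w)=gT_{os}[w]T_{to}.
\]
We call $w$ \emph{balanced} if $\gamma(w)=g$. Neutral paths are
balanced. A \emph{symmetry} is a permutation $h$ of $\Lambda$ with
$T_{hs,ht}=T_{st}$ for all $s,t$. It acts on paths and preserves their
values.

\begin{lemma}\label{lem:degree}
Degrees lie in $Z_\infty(G_g)$ and satisfy
$\gamma(vw)=\gamma(v)\gamma(w)$. If $h$ is a symmetry, then $\gamma(hw)$
is conjugate to $\gamma(w)$ in $G_g$.
\end{lemma}

\begin{proof}
Multiplicativity follows from Lemma~\ref{lem:commute} and
$g_tT_{to}T_{ot}=g_t$. The element $\gamma(w)$ lies in $gMg$ and has the
inverse $\gamma(w^\sharp)$, so it lies in $G_g$. If $q=1$, this group is
nilpotent. If $q\geq2$, put $\lambda=gT_{os}$ and $\mu=\rho T_{so}$. Then
$\lambda x\mu=g$ and $\gamma(\zeta_{s,k})=\lambda x^k\mu$, which lies in
the hypercentre by \cB q. This proves the first assertion.

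For any $s,u\in\Lambda$, Lemma~\ref{lem:commute} gives
\[
 gT_{ou}T_{us}=gT_{ou}T_{us}T_{so}T_{os}=gT_{os},
\]
and dually $T_{su}T_{uo}g=T_{so}g$. If $h$ is a symmetry, then
$g_{ho}=g$. Hence $\theta=gT_{o,ho}$ lies in $G_g$ and has the inverse
$gT_{ho,o}$. Taking $u=ho$, we obtain
\[
 \gamma(hw)=\theta\,T_{ho,hs}[w]T_{ht,ho}\,\theta^{-1}
 =\theta\gamma(w)\theta^{-1}.\qedhere
\]
\end{proof}

The next lemma allows an initial part of a loop to be moved to its end.
Its proof applies \cA q to a regular pair built from an arbitrary
element of $M$.

\begin{lemma}\label{lem:rotation}
For every path $v\colon s\to t$ and every $a\in T_tMT_s$,
\begin{align}
 ([v]a)^*O_s&\leq T_{st}\,(a[v])^*\,T_{ts}O_s,\label{eq:rot}\\
 O_t(a[v])^*&\leq O_tT_{ts}\,([v]a)^*\,T_{st}.\label{eq:rotdual}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta=\zeta_{s,k}$, $c=[\zeta]$ and $c'=[\zeta^\sharp]$. We first
show that
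\begin{equation}\label{eq:normal}
 cbc'\leq b^*\quad\text{and}\quad c'bc\leq b^*
 \qquad(b\in T_sMT_s).
\end{equation}
The pair $(x,\rho b^*)$ is regular, with $x\rho b^*=b^*$ and
$c_l(x,\rho b^*)=b^*[\zeta_{s,l}]b^*$. By Lemma~\ref{lem:pi}, the value
of $(k\pi)^\omega$ at this pair is at most $b^*$. In the product giving
this value, replace the factor $b^*$ following the first $c$ by $b$, and
all other factors $b^*$ by $T_s$. This does not increase the product,
and it gives $cbc'$. The word $(\pi k)^\omega$ gives the second
inequality in the same way.

We now prove \eqref{eq:rot}. Since $cc'O_s=O_s$, \eqref{eq:normal} gives
\[
 (ca)^nO_s=c\,(ac)^n\,c'O_s\leq(ac)^*O_s\qquad(n\geq0),
\]
which settles the case $v=\zeta$. For $v=\tau_{st}$, the equality
$T_{st}T_{ts}O_s=O_s$ gives
\[
 (T_{st}a)^nO_s=T_{st}(aT_{st})^nT_{ts}O_s .
\]
Finally, let $v=v_1v_2$, where $v_1$ ends at $u$. By induction and
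Lemma~\ref{lem:commute},
\begin{align*}
 ([v]a)^*O_s&\leq T_{su}([v_2]a[v_1])^*O_uT_{us}\\
 &\leq T_{su}T_{ut}(a[v])^*T_{tu}T_{us}O_s
 \leq T_{st}(a[v])^*T_{ts}O_s .
\end{align*}
The proof of \eqref{eq:rotdual} is the left-right dual, using the second
inequality in \eqref{eq:normal}.
\end{proof}

\begin{lemma}\label{lem:balanced}
Every balanced loop $w$ at $s$ satisfies $O_s[w]O_s\leq O_s$.
\end{lemma}

\begin{proof}
Call a loop \emph{admissible} if it satisfies this inequality. Let
$v\colon s\to t$ and $v'\colon t\to s$ be paths such that $v'v$ is
admissible. Lemma~\ref{lem:closed} gives $O_t[v'v]^*O_t\leq O_t$. By
\eqref{eq:rot},
\[
 O_s[vv']O_s\leq T_{st}O_t[v'v]^*O_tT_{ts}\leq T_{st}O_tT_{ts}=O_s .
\]
So admissibility is invariant under cyclic rotation of a loop.

Appending a loop $\eta\eta^\sharp$ to $w$, where $\eta$ is an edge, does
not change $O_s[w]O_s$. By rotation, inserting $\eta\eta^\sharp$ at any
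point of a loop neither creates nor destroys admissibility. Repeated
insertion shows that $w$ is admissible if and only if $uu^\sharp w$ is,
for any loop $u$ at $s$.

Choose $u$ with $[u]=g_s$. Then $[uu^\sharp]=g_s[uu^\sharp]=g_s$. If $w$
is balanced, then
\[
 [uu^\sharp w]=g_s[w]=T_{so}\gamma(w)T_{os}=g_s\leq T_s .
\]
Hence $uu^\sharp w$ is admissible, and so is $w$.
\end{proof}

Now fix $s,t\in\Lambda$ and put
\begin{equation}\label{eq:bko}
 b=T_{st},\qquad O=O_sb=bO_t,\qquad
 \kappa=\sum\{[v]\mid v\colon s\to t\text{ is balanced}\}.
\end{equation}
Thus $O\leq b\leq\kappa$. We show that one occurrence of $O$ compensates
for any number of occurrences of $\kappa$.

\begin{lemma}\label{lem:compensate}
Let $Y\in T_tMT_s$ satisfy $T_{ts}\leq Y$ and $YbY\leq Y$. Then
\[
 (\kappa Y)^*\,O\,(Y\kappa)^*\leq b+bYb .
\]
\end{lemma}

\begin{proof}
Let $v\colon s\to t$ be balanced. Apply \eqref{eq:rotdual} with
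$a=T_{ts}O_s$, and then Lemma~\ref{lem:balanced} to the loop
$v\tau_{ts}$. This gives
\[
 T_{ts}O_s[v]\leq T_{ts}O_s([v\tau_{ts}]O_s)^*T_{st}
 \leq T_{ts}O_sT_{st}\leq T_t .
\]
Multiplying by $b$ on the left gives $O_s[v]\leq b$. Hence
$O_s\kappa\leq b$.

The element $E=T_s+bY$ is idempotent. Since $O_s\leq T_s\leq E$, the
element $f=O_sEO_s$ is also idempotent, and $O_s\leq f\leq E$. From
$O_s\kappa Y\leq E$ we get $f\kappa Yf\leq f$. By
Lemma~\ref{lem:closed},
\begin{equation}\label{eq:twosided}
 O_s(\kappa Y)^*O_s\leq f(\kappa Y)^*f\leq f\leq E .
\end{equation}

For $a\in T_sMT_s$, the inequalities \eqref{eq:rot} and $T_{ts}\leq Y$
give
\[
 ([v]Ya)^*O_s\leq b(Ya[v])^*YO_s=bY(a[v]Y)^*O_s\leq E(a[v]Y)^*O_s .
\]
Let $p=[v_1]Y\cdots[v_n]Y$, with each $v_i\colon s\to t$ balanced.
Applying the last inequality $n$ times, and then \eqref{eq:twosided}, we
obtain
\[
 pO_s\leq(pO_s)^*O_s\leq E(O_sp)^*O_s
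 \leq E\,O_s(\kappa Y)^*O_s\leq E .
\]
Thus $(\kappa Y)^*O_s\leq T_s+bY$. Dually,
$O_t(Y\kappa)^*\leq T_t+Yb$. Since $O=O_sbO_t$, the element in the
statement is at most $(T_s+bY)b(T_t+Yb)=b+bYb$.
\end{proof}

\begin{proposition}\label{prop:remove}
Let $p_0,\dots,p_N\in M$ satisfy $p_0,\dots,p_{N-1}\in Ms$ and
$p_1,\dots,p_N\in T_tM$. For $1\leq i\leq N$, let $a_i\in\{\kappa,O\}$
and $\sigma_i=p_0bp_1\cdots bp_{i-1}$, and let $\Sigma$ be the set of
these $\sigma_i$. Suppose that $\{1,\dots,N\}$ contains $2^m$ disjoint
intervals, each of which contains, for every $\sigma\in\Sigma$, an index
$i$ with $\sigma_i=\sigma$ and $a_i=O$. Then
\[
 p_0a_1p_1\cdots a_Np_N\leq p_0bp_1\cdots bp_N .
\]
\end{proposition}

\begin{proof}
We use a second graph. It has a source, a sink, and vertices
$\sigma^-,\sigma^+$ for each $\sigma\in\Sigma$. Its edges, named by
their values, are as follows:
\begin{itemize}
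\item three edges $b,\kappa,O$ from $\sigma^-$ to $\sigma^+$, and an edge
$T_{ts}$ from $\sigma^+$ to $\sigma^-$;
\item an edge $p_i$ from $\sigma_i^+$ to $\sigma_{i+1}^-$, for $0<i<N$;
\item an edge $p_0$ from the source to $\sigma_1^-$, and an edge $p_N$
from $\sigma_N^+$ to the sink.
\end{itemize}
Here we allow empty paths, with value $1$. Since $\sigma\in Ms$, we have
$\sigma bT_{ts}=\sigma$. By induction on length, a path from the source
to $\sigma^-$ with no $\kappa$-edge has value at most $\sigma$. So a path
from the source to the sink with no $\kappa$-edge has value at most
$p_0bp_1\cdots bp_N$.

Enumerate $\Sigma$. Call a path \emph{$r$-clean} if it does not use the
$\kappa$-edges of the first $r$ elements of $\Sigma$. Call it
\emph{full} if it uses every $O$-edge. We claim that the value of a path
with $2^r-1$ disjoint full segments is at most a sum of values of
$r$-clean paths with the same endpoints. The case $r=|\Sigma|\leq m$
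proves the proposition.

The claim is trivial for $r=0$. Let $\sigma$ be the $(r+1)$st element of
$\Sigma$, and consider a path with $2^{r+1}-1$ disjoint full segments.
Select the $O$-edge of $\sigma$ in the middle segment, and apply the
claim for $r$ to the parts before and after this edge. It remains to
treat an $r$-clean path that uses the $O$-edge of $\sigma$.

Let $Y$ be the sum of the values of all $(r+1)$-clean paths from
$\sigma^+$ to $\sigma^-$. It satisfies the hypotheses of
Lemma~\ref{lem:compensate}. Cut our path at all its edges from
$\sigma^-$ to $\sigma^+$, and let $L$ and $R$ be the values of the first
and last pieces. All the pieces are $(r+1)$-clean. The value of the path
is therefore at most
\[
 L(\kappa Y)^*O(Y\kappa)^*R\leq L(b+bYb)R,
\]
which is a sum of values of $(r+1)$-clean paths.
\end{proof}

\section{Construction of a Zimin inequality}\label{sec:construction}

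We first find an occurrence of $x$ in a Zimin word next to which an
idempotent can be inserted under every evaluation.

\begin{lemma}\label{lem:inner}
There is a factorization $\bz_{2m+1}=\lambda x\mu$ such that, for every
evaluation in $M$, some $\rho\in M$ satisfies
\[
 \lambda x\rho=\lambda,\qquad \rho x\mu=\mu,\qquad \rho x\rho=\rho .
\]
\end{lemma}

\begin{proof}
Let $\lambda_0$ and $\mu_0$ be empty. Given
$r=\bz_{2j+1}=\lambda_jx\mu_j$, write $\bz_{2j+3}=ryrzryr$, where $y,z$
are the two new variables. Put $\lambda_{j+1}=ry\lambda_j$ and
$\mu_{j+1}=\mu_jzryr$. Finally, take $\lambda=\lambda_m$ and $\mu=\mu_m$.

Under any evaluation, there is $j<m$ such that $r=\bz_{2j+1}$ and
$\bz_{2j+3}$ are $\J$-equivalent. Then $r=ryra$ for some $a\in M$.
Iterating this equality gives $(ry)^\omega r=r$. Similarly,
$r(zr)^\omega=r$. The element
\[
 w=(zr)^\omega y(ry)^{2\omega-1}
\]
satisfies $rw=(ry)^\omega$, $wr=(zr)^\omega$ and $wrw=w$. Put
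$\rho=\mu_jw\lambda_j$. Then $\rho x\rho=\rho$, and
\[
 \lambda_{j+1}x\rho=ry(rw)\lambda_j=\lambda_{j+1},\qquad
 \rho x\mu_{j+1}=\mu_j(wr)zryr=\mu_{j+1}.
\]
The lemma follows, since $\lambda$ ends in $\lambda_{j+1}$ and $\mu$
begins with $\mu_{j+1}$.
\end{proof}

Put $\br_j=\bz_{2m+1+\omega j}$. In $\br_0$, mark the occurrence of $x$
given by Lemma~\ref{lem:inner}. The word $\br_{j+1}$ consists of
$2^\omega\geq2\omega$ copies of $\br_j$ separated by single variables.
Mark the copies numbered $2,4,\dots,2\omega$. A copy of $\br_i$, or an
occurrence of $x$, is \emph{marked} in $\br_j$ if it is reached by
choosing a marked item at every step.

Fix an evaluation, and let $r_j$ be the value of $\br_j$. Fix a level
$i$, and take as \emph{sites} either the marked copies of $\br_i$ or,
when $i=0$, the marked occurrences of $x$. The \emph{state} of a site in
$\br_j$, where $j\geq i$, is the value of the prefix of $\br_j$
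preceding it. Let $\Lambda_j$ be the set of these states. Then
\[
 \Lambda_{j+1}=\alpha_{j,1}\Lambda_j\cup\cdots\cup
 \alpha_{j,\omega}\Lambda_j,
\]
where the $\alpha_{j,l}$ are the values of the prefixes of $\br_{j+1}$
preceding the marked copies of $\br_j$. As the first copy is unmarked,
$\alpha_{j,l}\in r_jM$. Thus $\Lambda_j\subseteq r_{j-1}M$ for $j>i$.

Call $j>i$ \emph{good} if left multiplication by each $\alpha_{j,l}$ is
injective on $r_{j-1}M$ and maps $\Lambda_j$ onto $\Lambda_{j+1}$.

\begin{lemma}\label{lem:good}
Put $C=2m^2$. At most $C$ integers $j\geq i$ are not good. Every element
of $\Lambda_j$ is the state of at least $\omega^{j-i-C}$ sites in
$\br_j$.
\end{lemma}

\begin{proof}
Suppose that $j>i$ and $r_{j-1}\mathrel{\J}r_{j+1}$. The element
$\alpha_{j,l}r_{j-1}$ is a left factor of $r_{j+1}$, so it is
$\J$-equivalent to $r_{j-1}$. Hence $r_{j-1}\in M\alpha_{j,l}r_{j-1}$,
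and $\alpha_{j,l}$ acts injectively on $r_{j-1}M$. It follows that
$|\Lambda_{j+1}|\geq|\Lambda_j|$, and that $j$ is good if equality holds.

The supposition fails for at most $2(m-1)$ integers $j>i$. The others
form at most $2m-1$ intervals, in each of which $|\Lambda_j|$ increases
at most $m-1$ times. Including $j=i$, at most $2m^2-m$ integers are not
good.

The least number of sites with a given state in $\Lambda_j$ does not
decrease when $j$ is replaced by $j+1$. It grows by a factor of at least
$\omega$ when $j$ is good. This gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:construction}
Every finite unital ai-semiring satisfying \cA q and \cB q satisfies a
Zimin inequality.
\end{proposition}

\begin{proof}
Put $D=(C+1)m$. By Lemma~\ref{lem:good}, any $D$ consecutive integers
$j\geq i$ include $m$ consecutive good ones. Let $K$ be the length of
$\pi$. Choose $n_1$ with $\omega^{n_1-C}\geq mK$, and put $n_2=n_1+D$.
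Let $V$ be the finite set of variants of $\br_{n_1}$ whose exponents lie
in $P_q$ at the marked occurrences of $x$ and equal $1$ elsewhere. For
$\bv\in V$ and $j\geq n_1$, let $\bv^{(j)}$ be obtained from $\br_j$ by
replacing every marked copy of $\br_{n_1}$ with $\bv$.

\smallskip
\textbf{Step 1.} \emph{The variant.}
For $n_3>n_2$, colour the marked copies of $\br_{n_2}$ in $\br_{n_3}$ by
elements of $V$, independently and uniformly. We want the following
property.
\begin{itemize}
\item[$(*)$] For every evaluation, every state of such a copy in
$\br_{n_3}$ and every $\bv\in V$, some copy with this state has colour
$\bv$.
\end{itemize}
There are at most $m^{2m+1+\omega n_3}$ evaluations of the variables of
$\br_{n_3}$. By Lemma~\ref{lem:good}, the probability that $(*)$ fails
is at most
\[
 m^{2m+2+\omega n_3}\,|V|\,\bigl(1-1/|V|\bigr)^{\omega^{n_3-n_2-C}} .
\]
This tends to $0$ as $n_3$ grows. Fix $n_3$ and a colouring with
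property $(*)$, and put $n_4=n_3+D$.

Use this colouring in every marked copy of $\br_{n_3}$ in $\br_{n_4}$.
Replace each marked copy of $\br_{n_2}$ of colour $\bv$ with
$\bv^{(n_2)}$, and call the resulting word $\bu$. It is a variant of the
Zimin word $\br_{n_4}$ and differs from it. We prove that
$\bu\leq\br_{n_4}$ holds in $M$. Fix an evaluation, take $\rho$ from
Lemma~\ref{lem:inner}, and put $\varepsilon=x\rho$.

\smallskip
\textbf{Step 2.} \emph{From words to paths.}
In Steps 2--4, the sites are the marked occurrences of $x$. Choose $j$
with $n_1\leq j\leq n_2-m$ such that $j,\dots,j+m-1$ are good, and put
$\Lambda=\Lambda_{j+m}$. Display the sites of $\br_{j+m}$ by writing
\[
 r_{j+m}=d_0xd_1\cdots xd_n,\qquad s_i=d_0xd_1\cdots xd_{i-1}.
\]
Distinct sites lie in distinct copies of $\br_0$. So
Lemma~\ref{lem:inner} gives $d_{i-1}\varepsilon=d_{i-1}$ and
$\rho xd_i=d_i$ for $1\leq i\leq n$. In particular,
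$\Lambda\subseteq M\varepsilon$. Every state in $\Lambda$ occurs in each
of the $\omega^m$ marked copies of $\br_j$. The states are therefore
pairwise $\mathcal R$-equivalent, and Section~\ref{sec:paths} applies.

Put $s=s_1=d_0$, $t=s_n$ and $p=T_txd_n$, and define $b,O,\kappa$ by
\eqref{eq:bko}. Then
\begin{equation}\label{eq:cell}
 r_{j+m}=sbp .
\end{equation}
Let $l_1,\dots,l_n$ be the exponents of $\bv^{(j+m)}$ at the sites, and
consider the path
\[
 w_\bv=\zeta_{s_1,l_1}\,\tau_{s_1s_2}\,\zeta_{s_2,l_2}\cdots
 \tau_{s_{n-1}s_n}\,\zeta_{s_n,l_n}.
\]
The value of $\bv^{(j+m)}$ is
\[
 d_0\,(\varepsilon x^{l_1}\rho\varepsilon)\,xd_1\,
 (\varepsilon x^{l_2}\rho\varepsilon)\,xd_2\cdots
 (\varepsilon x^{l_n}\rho\varepsilon)\,xd_n .
\]
The $i$th bracket is at most $[\zeta_{s_i,l_i}]$. For $i<n$, we have
$xd_i\in\varepsilon M\varepsilon$ and $s_ixd_i=s_{i+1}$, so
$xd_i\leq T_{s_is_{i+1}}$. Hence
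\begin{equation}\label{eq:dominate}
 \bv^{(j+m)}\leq s[w_\bv]p .
\end{equation}

\smallskip
\textbf{Step 3.} \emph{Every $w_\bv$ is balanced.}
Let $B,B'$ be marked copies of $\br_i$ in $\br_{j+m}$, where
$j\leq i<j+m$. Let $\sigma,\sigma'$ be the values of the prefixes
preceding them. By goodness, left multiplication by either of
$\sigma,\sigma'$ is injective on $r_{i-1}M$ and maps $\Lambda_i$ onto
$\Lambda$. For $u,u'\in\Lambda_i$ and $a\in M$, we therefore have
\[
 \sigma ua=\sigma u'\iff ua=u'\iff\sigma'ua=\sigma'u' .
\]
So $\sigma u\mapsto\sigma'u$ is a symmetry. It carries the segment of
$w_\bv$ belonging to $B$ to the segment belonging to $B'$. By
Lemma~\ref{lem:degree}, these segments have conjugate degrees.

The degree of the segment belonging to a marked copy of $\br_{i+1}$ is
thus a product of $\omega$ conjugates of the degree $\delta$ of a
segment at level $i$. If $\delta\in Z_k(G_g)$ with $k\geq1$, this
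product is congruent to $\delta^\omega=g$ modulo $Z_{k-1}(G_g)$. At
level $j$ all degrees lie in $Z_\infty(G_g)=Z_m(G_g)$. After $m$ steps
we obtain $\gamma(w_\bv)=g$. By \eqref{eq:dominate},
\begin{equation}\label{eq:all}
 \bv^{(j+m)}\leq s\kappa p\qquad(\bv\in V).
\end{equation}

\smallskip
\textbf{Step 4.} \emph{One colour produces $O$.}
Each state in $\br_{n_1}$ belongs to at least $mK$ sites. Scan the sites
from left to right until some state has appeared $K$ times, and select
these $K$ sites. Then start afresh from the next site, considering only
the remaining states. Each round passes fewer than $K$ sites of any
state that still remains. So we obtain disjoint intervals, one for each
state, containing $K$ selected sites with that state. Define
$\bv_0\in V$ by giving the selected sites of each interval the sequence
of exponents $\pi$, and all other sites the exponent $1$.

Each marked copy of $\br_j$ in $\br_{j+m}$ contains all states of
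$\Lambda$. For every $u\in\Lambda$, the corresponding part of
$w_{\bv_0}$ therefore contains a loop at $u$ coming from one of these
intervals. This loop has value at most $[\pi_u]$, because the portions
between its selected sites have value at most $T_u$. Moreover, any
portion of $w_{\bv_0}$ from $u$ to $u'$ that cuts none of these loops
has value at most $T_{uu'}$.

The element $O$ is the value of a neutral path from $s$ to $t$. Take
such a path with as few pieces $\tau_{uu'}$ and $\pi_u$ as possible. Its
initial products of pieces give distinct pairs (endpoint, value), so it
has $k\leq m^2\leq\omega^m$ pieces. Let them end at $u_1,\dots,u_k=t$.
Use the loop at $u_i$ in the $i$th marked copy of $\br_j$. We get
\[
 [w_{\bv_0}]\leq
 T_{su_1}[\pi_{u_1}]\,T_{u_1u_2}[\pi_{u_2}]\cdots
 T_{u_{k-1}u_k}[\pi_{u_k}]\leq O ,
\]
since, with $u_0=s$, each $T_{u_{i-1}u_i}[\pi_{u_i}]$ is at most the
value of the $i$th piece. By \eqref{eq:dominate},
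\begin{equation}\label{eq:one}
 \bv_0^{(j+m)}\leq sOp .
\end{equation}

\smallskip
\textbf{Step 5.} \emph{Conclusion.}
Now take the marked copies of $\br_{n_2}$ as sites. Choose $l$ with
$n_3\leq l\leq n_4-m$ such that $l,\dots,l+m-1$ are good for these
sites. It suffices to prove that the part of $\bu$ replacing a marked
copy of $\br_{l+m}$ has value at most $r_{l+m}$.

Call the marked copies of $\br_{j+m}$ in $\br_{l+m}$ \emph{cells}.
Applying \eqref{eq:cell} to each cell gives
\[
 r_{l+m}=p_0bp_1\cdots bp_N,
\]
where $p_0,\dots,p_{N-1}\in Ms$ and $p_1,\dots,p_N\in T_tM$. By
\eqref{eq:all} and \eqref{eq:one}, the corresponding part of $\bu$ is at
most $p_0a_1p_1\cdots a_Np_N$. Here $a_i=O$ if the $i$th cell lies in a
site of colour $\bv_0$, and $a_i=\kappa$ otherwise.

The element $\sigma_i=p_0bp_1\cdots bp_{i-1}$ is determined by the state
of the site containing the $i$th cell and by the position of the cell in
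that site. Each of the $\omega^m\geq2^m$ marked copies of $\br_l$
contains sites of every state occurring in $\br_{l+m}$. By $(*)$, it
contains a site of colour $\bv_0$ with any given such state.
Proposition~\ref{prop:remove} now gives the required inequality.
\end{proof}

\section{The classification and the algorithm}\label{sec:main}

\begin{theorem}\label{thm:main}
For a finite ai-semiring $S$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $S$ is not inherently nonfinitely based.
\item $M_S$ satisfies a Zimin inequality.
\item There is an integer $q\geq1$ such that every local subsemiring
$eSe$ satisfies \cA q and \cB q.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:variant} and Proposition~\ref{prop:lf} show that (i) and
(ii) are equivalent. A Zimin inequality of $M_S$ holds in every $eSe$,
so (ii) implies (iii) by Proposition~\ref{prop:necessary}. If (iii)
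holds, then $M_S$ satisfies \cA q and \cB q, and
Proposition~\ref{prop:construction} gives (ii).
\end{proof}

\begin{theorem}\label{thm:algorithm}
There is an algorithm that decides, from the operation tables of a
finite ai-semiring $S$ and in time polynomial in $|S|$, whether $S$ is
inherently nonfinitely based.
\end{theorem}

\begin{proof}
Put $\omega=|S|!$ and start with $q=1$.
\begin{enumerate}[(1)]
\item If $q$ does not divide $\omega$, answer ``yes''.
\item If \cB q fails in some $eSe$, take an element
$s=\lambda x^{q+1}\mu\in G_g$ witnessing the failure. Multiply $q$ by
the order of $s$ modulo $Z_\infty(G_g)$, and return to (1).
\item Answer ``no'' if every $eSe$ satisfies \cA q, and ``yes''
otherwise.
\end{enumerate}

An answer ``no'' is correct by Theorem~\ref{thm:main}. Conversely,
suppose that $S$ is not inherently nonfinitely based. By
Lemmas~\ref{lem:variant} and~\ref{lem:amplify}, $M_S$ satisfies a Zimin
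inequality whose modulus $d$ divides $\omega$. If $q$ divides $d$, then
the order in step (2) divides $d/q$, by
Proposition~\ref{prop:necessary}(ii). So $q$ divides $d$ throughout, and
the algorithm reaches step (3). It answers ``no'' by
Proposition~\ref{prop:necessary}(i).

Each return to step (1) at least doubles $q$, so there are at most
$2+\log_2\omega$ rounds. A round examines at most $|S|^4$ tuples of
elements. Powers are found by repeated squaring. Generated
subsemigroups, their minimal ideals, maximal subgroups and hypercentres
can all be computed from the tables in polynomial time.
\end{proof}

\section{The Brandt semiring and direct products}\label{sec:brandt}

The Brandt semiring $B_2^1=\{1,a,b,ab,ba,0\}$ has the multiplication
given by $aba=a$, $bab=b$ and $a^2=b^2=0$. Its greatest element is $0$,
and its only other strict comparisons are $1<ab$ and $1<ba$.

\begin{theorem}\label{thm:brandt}
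Let $S$ be a finite ai-semiring whose subgroups are nilpotent. Then $S$
is inherently nonfinitely based if and only if $B_2^1\in\Var(S)$.
\end{theorem}

\begin{proof}
Sufficiency holds because $B_2^1$ is inherently nonfinitely
based~\cite{ryz2}. Conversely, let $S$ be inherently nonfinitely based.
The semiring $M=M_S$ satisfies \cB1. By
Propositions~\ref{prop:lf} and~\ref{prop:construction}, it fails \cA1.

Let $F\in\Var(S)$ be the subsemiring of $M^{M\times M}$ generated by $1$
and the two projections $x,y$. Let $f\in F$ be the sum of all $(xy)^n$
with $n\geq0$. By Lemma~\ref{lem:A1}, a word in $x,y$ is at most $f$
only if it is one of these powers. The same words are precisely those
whose value at $(a,b)$ is at most $ab$ in $B_2^1$. Hence, for every sum
$\mathbf p$ of possibly empty words and all words $\bv,\bw$,
\[
 \bv\mathbf p\bw\leq f\ \text{ in }F
 \quad\iff\quad
 (\bv\mathbf p\bw)(a,b)\leq ab\ \text{ in }B_2^1 .
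\]
An element $c\in B_2^1$ is determined by which of $c$, $acb$, $cb$ and
$ac$ are at most $ab$. So $\mathbf p\mapsto\mathbf p(a,b)$ is a
well-defined homomorphism from $F$ onto $B_2^1$.
\end{proof}

We finally show that the hypothesis on subgroups cannot be removed. The
example is a version of the syntactic semiring of a
language~\cite{pol}. Call a word over $\{a,b\}$ \emph{bad} if it contains
the factor $aa$ but not the factor $bb$. Consider the semiring of
nonempty finite subsets of $\{a,b\}^*$ under union and concatenation.
Identify $X$ and $X'$ if, for all nonempty words $p,s$, the set $pXs$
contains a bad word exactly when $pX's$ does. This is a congruence. Let
$N$ be the quotient.

The semiring $N$ is unital. It is finite, since the class of a nonempty
word depends only on its first and last letters and on whether it
contains $aa$ and $bb$. We have $X\leq X'$ in $N$ exactly when $pX's$
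contains a bad word whenever $pXs$ does.

\begin{lemma}\label{lem:N}
All subgroups of $N$ are trivial, and $N$ satisfies
\begin{equation}\label{eq:N}
 x^2y^2\leq1+xy+(xy)^2+\cdots .
\end{equation}
\end{lemma}

\begin{proof}
If $px_1x_2s$ is bad, then one of $x_1,x_2$ does not both begin and end
with $b$. Doubling that word gives another bad word. So $N$ satisfies
$x^2\leq x^3$, and its subgroups are trivial.

Suppose that $px_1x_2y_1y_2s$ is bad, and put $X=\{x_1,x_2\}$ and
$Y=\{y_1,y_2\}$. We must find a bad word in $p(XY)^*s$, where the star
is the usual iteration of a language. Among the words avoiding $bb$,
call those in $p(XY)^*$ and in $p(XY)^*X$ \emph{left words} of types $0$
and $1$, respectively. Call those in $(XY)^*s$ and in $Y(XY)^*s$
\emph{right words} of types $0$ and $1$.

\textbf{Case 1.} Every left word ends in $b$. Then $p$ and $px_1$ end in
$b$. Considering in turn the left words $px_2$, $px_1y_1$ and $px_1y_2$,
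we see that each of $x_1,x_2,y_1,y_2$ is either empty or begins with $a$
and ends in $b$. So $px_1y_1x_2y_2s$ is bad.

\textbf{Case 2.} Every right word begins with $b$. This is dual to
Case 1.

\textbf{Case 3.} Some left word $u$ ends in $a$, and some right word $v$
begins with $a$. If they can be chosen of the same type, then $uv$ is the
required bad word. Suppose that they cannot. Let $Z=X$ if $u$ has type
$0$, and $Z=Y$ otherwise. For $z\in Z$, the word $uz$ is a left word of
the same type as $v$, so it ends in $b$. Likewise, $zv$ begins with $b$.
Thus every word in $Z$ begins and ends with $b$. Then $x_1x_2$ or
$y_1y_2$ contains $bb$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:product}
Let $G$ be a finite group that is not nilpotent. Neither $N$ nor
$\flat(G)$ is inherently nonfinitely based. Their direct product is
inherently nonfinitely based, and its variety does not contain $B_2^1$.
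\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:N} and~\ref{lem:A1}, $N$ satisfies \cA1 and \cB1, and
so it satisfies a Zimin inequality. The semiring $\flat(G)$ satisfies
$x^{|G|+1}\leq x$. By Proposition~\ref{prop:lfmonoid} and Birkhoff's
theorem, neither is inherently nonfinitely based.

The product $N\times\flat(G)$ is unital, and it fails \cB1 because $G$
is not nilpotent. For $q\geq2$, consider the regular pair $(a,b)$ of
$N$. The word $b(aba^{q+1}b)^\omega a$ is bad, while $b(ab)a$ is not.
Hence \cA q fails in the product at the regular pair $((a,1),(b,1))$.
By Theorem~\ref{thm:main}, the product is inherently nonfinitely based.

Finally, $\flat(G)$ satisfies \eqref{eq:N}: if $xy=1$, both sides equal
$1$, and otherwise the right side is the greatest element. So the
product satisfies \eqref{eq:N}, with the sum truncated after finitely
many terms. Multiplying by a new variable $z$ turns this into an
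identity in the signature $\{+,\cdot\}$. That identity fails in $B_2^1$
at $x=a$, $y=b$, $z=1$.
\end{proof}

\end{document}
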